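\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Dynamic Cake Cutting with Few Recalls:\\ A Barrier Function Perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When agents join a system over time, a fair share for a newcomer has to come out of resources that others already hold, and every such recall is disruptive. We study how much fairness can be kept when the resource is a heterogeneous cake and each arrival may disturb at most $\tau$ earlier agents. For $\tau=1$, Li, Li and Li (IJCAI 2018) gave algorithms that are $O(\log n)$-proportional and $O(n)$-envy-free, together with lower bounds of $\Omega(1)$ and $\Omega(n/\log n)$. We close both logarithmic gaps.

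Our main result is a deterministic algorithm that uses one recall per arrival and is $(3+2\sqrt2)$-proportional at all times, however many agents arrive. For general $\tau$, we show that the optimal proportionality ratio is $1+\Theta(1/\sqrt{\tau})$. The optimal ratio for a homogeneous resource is known to be $1+\Theta(1/\tau)$, so heterogeneity makes the number of recalls needed for a given accuracy grow quadratically. A cut-and-choose version of the algorith, using finitely many queries, attains the same asymptotic guarantee.

For envy-freeness with one recall, we prove that the optimal ratio after $n$ arrivals lies between $n-1-2\ln n$ and $n$. In particular, a single algorithm is optimal up to a constant factor for both fairness notions.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Cake cutting is the standard model for dividing a resource whose parts are worth different amounts to different agents. Its oldest requirement is \emph{proportionality}~\cite{steinhaus}: each of $n$ agents should receive at least $1/n$ of her value for the whole. In many applications the agents are not all present at the start. They arrive one after another, and the allocation has to be fair for those who are present at each moment. If earlier decisions can be revised freely, this is easy. In Fink's protocol~\cite{fink}, the $t$-th agent takes a $1/t$ fraction of every existing bundle, which restores proportionality exactly. The drawback is that every arrival disturbs everybody. This paper asks what can be guaranteed when only a few agents may be disturbed.

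Consider a laboratory that shares the timetable of an instrument among research groups. The groups value time slots differently, and a group that loses slots has to rearrange its work. The laboratory therefore promises that admitting a new group will affect at most one existing group. Two rules come to mind: the $t$-th group takes half of the bundle it likes best, or it takes a $1/t$ fraction of that bundle. Figure~\ref{fig:example} tests these rules on two arrival sequences. In the \emph{concentrated} sequence, each newcomer values only the slots that group~1 currently holds. In the \emph{spread} sequence, each newcomer values all current bundles equally. In both sequences, the newcomer and the holder agree on the relative values of the slots within a bundle.

\begin{figure}[!ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Rule & Recalls & Concentrated: & Spread:\\
 & per arrival & value of group 1 & value of group 100\\
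\hline
Fink's protocol & up to 99 & $1/100$ & $1/100$\\
Half of the favorite bundle & 1 & $2^{-99}$ & $1/198$\\
$1/t$ of the favorite bundle & 1 & $1/100$ & $1/9900$\\
Barrier algorithm (this paper) & 1 & $\ge 1/583$ & $\ge 1/583$\\
\hline
\end{tabular}
\caption{Values after 100 arrivals. Every group values the full timetable at 1.}
\label{fig:example}
\end{figure}

Each simple rule fails on one of the sequences. Large pieces ruin a group that is targeted repeatedly, while small pieces starve a newcomer whose value is spread over many holders. A good rule must adapt both the choice of the holder and the size of the piece, without knowing which holders will be targeted later.

Friedman, Psomas and Vardi~\cite{fpv15} introduced the study of such limited recalls for a homogeneous resource, which all agents value in the same way. They showed that one recall per arrival is enough for a constant fraction of the proportional share. Li, Li and Li~\cite{lll} considered arbitrary heterogeneous valuations. Their algorithm loses a factor of $O(\log n)$, while their lower bound is a constant. To the best of our knowledge, it has remained open whether the logarithmic loss is necessary.

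It is easy to see how a logarithm can arise. Suppose that every newcomer receives exactly her guaranteed share. At time $t$, an agent who arrived $s$ steps earlier can then spare only about an $s/t$ fraction of her bundle. The next agent may value that bundle in proportion to $1/s$. In that case no single holder can spare more than about $1/(t\ln t)$ of the newcomer's total value, because the weights $1/s$ add up to a harmonic number.

The obstacle is thus the sum of the \emph{reciprocals} of the agents' slacks, and we control this sum directly. We use it as a potential function, give every newcomer a fixed amount of slack, and choose each recall so that its effect on the potential is cancelled by the growth of the population. The potential and the averaging argument for choosing the recall are adapted from the barrier method that Batson, Spielman and Srivastava~\cite{bss} developed for spectral sparsification.

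\subsection{Our Results}

Our first results concern proportionality. Let $\xi^*(\tau)$ be the best ratio that a deterministic algorithm can maintain at all times with $\tau$ recalls per arrival. We prove that for every $\tau\ge1$,
\[
1+\frac{2}{1+\sqrt{8\tau+1}}\;\le\;\xi^*(\tau)\;\le\;1+\frac{2}{\sqrt{\tau+1}-1}.
\]
The upper bound (Theorem~\ref{thm:upper}) does not depend on the number of agents, and the algorithm does not need to know that number. For one recall it equals $3+2\sqrt2<5.83$, which improves the $O(\log n)$ bound of~\cite{lll} to a constant. The lower bound (Theorem~\ref{thm:lower}) shows that $\xi^*(\tau)=1+\Theta(1/\sqrt\tau)$. For one recall we strengthen it to $\xi^*(1)>2$.

For a homogeneous resource, the optimal ratio is $(\tau+1)\ln(1+1/\tau)=1+\Theta(1/\tau)$ as the number of agents grows~\cite{fpv15}. Hence $(1+\epsilon)$-proportionality takes $\Theta(1/\epsilon)$ recalls per arrival for a homogeneous resource, but $\Theta(1/\epsilon^2)$ for a cake. We also give a finite cut-and-choose protocol with ratio $1+O(1/\sqrt\tau)$ (Theorem~\ref{thm:protocol}).

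We then turn to envy-freeness with one recall, where the known bounds are $O(n)$ and $\Omega(n/\log n)$~\cite{lll}. We show that the optimal ratio is $(1-o(1))n$ (Theorem~\ref{thm:envy}). Since a constant proportionality ratio implies an $O(n)$ envy ratio, the barrier algorithm has the optimal order for both notions at once.

\subsection{Related Works}

The classical theory of cake cutting is surveyed by Robertson and Webb~\cite{rw}. Walsh~\cite{walsh} studied a version in which agents arrive and depart over time, and showed that exact proportionality and envy-freeness can be unattainable. Kash, Procaccia and Shah~\cite{kps} considered irrevocable allocations of several resources to arriving agents with Leontief preferences.

The line of work closest to ours allows past decisions to be revised but limits the number of agents affected. It was started by Friedman, Psomas and Vardi~\cite{fpv15}, who later studied more general schedules of disruptions~\cite{fpv17}. Im, Moseley, Munagala and Pruhs~\cite{immp} considered weighted agents who share a homogeneous resource. Our problem is the heterogeneous one of Li, Li and Li~\cite{lll}. A separate literature fixes the agents and lets the items arrive; see He, Procaccia, Psomas and Zeng~\cite{hppz} for a model with reallocations.

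On the technical side, the algorithm replaces Fink's small recall from every agent by a few larger recalls, while keeping the accumulated error of every agent bounded on one side. The barrier method of~\cite{bss} similarly replaces a sum of many small rank-one terms by a few reweighted ones. In our setting the weights are chosen adversarially in every round, and the set of agents keeps growing.

\section{Preliminaries}\label{sec:preliminaries}

The cake is the interval $[0,1]$. Agents $1,2,\ldots$ arrive one per round. Agent $t$ arrives in round $t$ and reveals her valuation $v_t$, which is a probability measure on the cake with a density. The algorithm then outputs an allocation $(A_1^t,\ldots,A_t^t)$ of pairwise disjoint measurable sets. Part of the cake may be left unallocated. All algorithms in this paper are deterministic.

\begin{definition}[$\tau$-Recall Algorithm]
Let $\tau\ge1$ be an integer. An algorithm is a \emph{$\tau$-recall algorithm} if, in every round $t\ge2$, we have $A_j^t\subseteq A_j^{t-1}$ for all $j<t$, and $A_j^t\ne A_j^{t-1}$ for at most $\tau$ agents $j<t$.
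\end{definition}

We use the following consequence of Lyapunov's theorem~\cite{lyapunov}, which states that a finite nonatomic vector measure has a convex range; see also~\cite{ds}.

\begin{lemma}\label{lem:piece}
For any two valuations $u,v$, any measurable set $A$ and any $f\in[0,1]$, there is a measurable $B\subseteq A$ with $u(B)=f\,u(A)$ and $v(B)=f\,v(A)$.
\end{lemma}

We call such a set $B$ an \emph{$f$-piece} of $A$ for $u$ and $v$.

\subsection{Dynamic Proportionality}

\begin{definition}[Proportionality Ratio]
For $\xi\ge1$, an algorithm is \emph{$\xi$-proportional} if, on every arrival sequence,
\[
v_j(A_j^t)\ge\frac1{\xi t}\qquad\text{for all rounds $t$ and all agents $j\le t$.}
\]
We write $\xi^*(\tau)$ for the infimum of the values $\xi$ for which a $\xi$-proportional $\tau$-recall algorithm exists.
\end{definition}

\paragraph{Note on Departures.}
We state the model for arrivals only. If agents may also leave, an algorithm can keep a departed agent's bundle on its books and treat her as present. Our upper bounds then continue to hold, with $t$ equal to the number of arrivals so far.

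\subsection{Relation to Envy-Freeness}

\begin{definition}[Envy Ratio]
The allocation in round $t$ is \emph{$\rho$-envy-free} if $\rho\cdot v_i(A_i^t)\ge v_i(A_j^t)$ for all $i,j\le t$.
\end{definition}

Allocating nothing is envy-free. When discussing envy, we therefore consider only \emph{nontrivial} algorithms, which keep $v_j(A_j^t)>0$ for all $j\le t$.

\begin{lemma}\label{lem:prop-envy}
A $\xi$-proportional algorithm is nontrivial, and its allocation in round $t$ is $\xi t$-envy-free.
\end{lemma}
\begin{proof}
For all $i,j\le t$ we have $\xi t\cdot v_i(A_i^t)\ge1\ge v_i(A_j^t)$.
\end{proof}

\section{Proportionality with Few Recalls}\label{sec:proportionality}

This section determines how $\xi^*(\tau)$ approaches $1$. We first present the algorithm, then a matching lower bound, and finally an implementation that uses finitely many queries.

\subsection{The Barrier Algorithm}\label{ssec:upper}

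\begin{theorem}[Upper Bound]\label{thm:upper}
For every $\tau\ge1$, there is a $\tau$-recall algorithm that always allocates the whole cake and is $\xi$-proportional for
\[
\xi=\frac{\sqrt{\tau+1}+1}{\sqrt{\tau+1}-1}.
\]
\end{theorem}

Put $q=\sqrt{\tau+1}$, so that $\xi=(q+1)/(q-1)$. We write $A_j$ for the bundle that agent $j$ holds at the current point of the execution. It is convenient to let time take real values. The \emph{level} of agent $j$ at time $T$ is
\[
y_j(T)=\xi\,T\,v_j(A_j).
\]
Proportionality in round $t$ says that $y_j(t)\ge1$ for all $j\le t$. We assign an agent with level $y>1$ the \emph{penalty} $1/(y-1)$, which tends to infinity as her slack disappears. At the end of every round $t$, the algorithm will satisfy
\begin{equation}\label{eq:invariant}
y_j(t)>1\quad\text{for all }j\le t,
\qquad\text{and}\qquad
\sum_{j\le t}\frac1{y_j(t)-1}\le q\,t.
\end{equation}

Algorithm~\ref{alg:barrier} splits each round into $\tau$ phases. A phase advances the time by $1/\tau$, which lowers the total penalty of the earlier agents by some amount $\beta$. For each earlier agent $j$, the algorithm computes the fraction $f_j$ of her bundle whose removal would raise her penalty by exactly $\beta$. It then carries out the one removal that is most valuable to the newcomer.

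\begin{algorithm}[!ht]
\caption{The Barrier Algorithm}\label{alg:barrier}
Give the whole cake to agent $1$\;
\For{each arriving agent $t=2,3,\ldots$}{
  $A_t\gets\emptyset$\;
  \For{$r=1,\ldots,\tau$}{
    $T\gets t-1+(r-1)/\tau$ and $T'\gets t-1+r/\tau$\;
    For every $j<t$, let $y_j\gets y_j(T)$ and $y_j'\gets y_j(T')$\;
    $\beta\gets\sum_{j<t}\Bigl(\frac1{y_j-1}-\frac1{y_j'-1}\Bigr)$\;
    For every $j<t$, define $f_j$ by $\frac1{f_j}=\frac{y_j'}{y_j'-1}+\frac{y_j'}{\beta\,(y_j'-1)^2}$\;
    Choose $j<t$ maximizing $f_j\,v_t(A_j)$\;
    Move an $f_j$-piece of $A_j$ for $v_j$ and $v_t$ from $A_j$ to $A_t$\;
  }
}
\end{algorithm}

Each phase affects one earlier agent, so this is a $\tau$-recall algorithm. No cake is ever discarded. For the next three lemmas, fix a round $t\ge2$ and assume that~\eqref{eq:invariant} held at the end of round $t-1$. We first show that the earlier agents are protected.

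\begin{lemma}\label{lem:safe}
Every phase of round $t$ is well defined. At the end of each phase, all agents $j<t$ have level greater than $1$ at time $T'$, and their total penalty is at most $q(t-1)$.
\end{lemma}
\begin{proof}
We use induction on the phases. At the start of a phase, all $y_j$ exceed $1$ and the total penalty at time $T$ is at most $q(t-1)$. Since $y_j'>y_j$, we have $\beta>0$. Moreover $1/f_j>y_j'/(y_j'-1)>1$, so $f_j\in(0,1)$.

Let $j$ be the chosen agent and write $s=y_j'-1$. The definition of $f_j$ gives
\[
y_j'f_j=\Bigl(\frac1s+\frac1{\beta s^2}\Bigr)^{-1}=\frac{\beta s^2}{1+\beta s}.
\]
After the removal, her level at time $T'$ is $y_j'(1-f_j)$, and
\[
y_j'(1-f_j)-1=s-\frac{\beta s^2}{1+\beta s}=\frac{s}{1+\beta s}>0.
\]
Her penalty therefore rises from $1/s$ to $1/s+\beta$. Advancing the time lowered the total penalty by $\beta$, so the total is the same as at the start of the phase.
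\end{proof}

Next, we show that the fractions $f_j$ cannot all be small. Define
\[
S=(t-1)(1+q+\tau).
\]

\begin{lemma}\label{lem:sum}
In phase $r$ of round $t$, we have $\sum_{j<t}1/f_j\le S+r$.
\end{lemma}
\begin{proof}
We bound the two terms in the definition of $1/f_j$ separately. Since $y_j'>y_j$, Lemma~\ref{lem:safe} and the invariant give
\[
\sum_{j<t}\frac{y_j'}{y_j'-1}=(t-1)+\sum_{j<t}\frac1{y_j'-1}\le(t-1)(1+q).
\]
For the second term, note that $y_j'-y_j=y_j'(1-T/T')=y_j'/(\tau T')$. Hence
\[
\beta=\sum_{j<t}\frac{y_j'-y_j}{(y_j-1)(y_j'-1)}
\ge\frac1{\tau T'}\sum_{j<t}\frac{y_j'}{(y_j'-1)^2},
\]
and so
\[
\sum_{j<t}\frac{y_j'}{\beta\,(y_j'-1)^2}\le\tau T'=\tau(t-1)+r.
\]
Adding the two bounds proves the lemma.
\end{proof}

This bound yields a large share for the newcomer, however her value is distributed over the bundles.

\begin{lemma}\label{lem:newcomer}
At the end of round $t$, we have $v_t(A_t)\ge\dfrac{\tau}{t\,(1+q+\tau)}$.
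\end{lemma}
\begin{proof}
Let $R_r=\sum_{j<t}v_t(A_j)$ be the newcomer's value for the cake held by earlier agents after phase $r$. The whole cake is allocated, so $R_0=1$ and $v_t(A_t)=1-R_\tau$ at the end of the round.

In phase $r$ the newcomer gains $g=\max_{j<t}f_j\,v_t(A_j)$. Summing the inequalities $v_t(A_j)\le g/f_j$ and applying Lemma~\ref{lem:sum}, we obtain $R_{r-1}\le g\,(S+r)$. Therefore
\[
R_r=R_{r-1}-g\le R_{r-1}\cdot\frac{S+r-1}{S+r}.
\]
The product of these factors telescopes to $R_\tau\le S/(S+\tau)$. Thus $v_t(A_t)\ge\tau/(S+\tau)$, and the claim follows from $S+\tau\le t(1+q+\tau)$.
\end{proof}

It remains to check that the invariant is restored.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We prove~\eqref{eq:invariant} by induction on $t$. In round $1$, the only agent has level $\xi>1$ and penalty $(q-1)/2\le q$.

Let $t\ge2$. The last phase ends at time $t$. By Lemma~\ref{lem:safe}, the earlier agents then have levels greater than $1$ and total penalty at most $q(t-1)$. Since $\tau=(q-1)(q+1)$ and $1+q+\tau=q(q+1)$, Lemma~\ref{lem:newcomer} gives
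\[
y_t(t)\ge\frac{q+1}{q-1}\cdot\frac{(q-1)(q+1)}{q(q+1)}=1+\frac1q.
\]
The newcomer's penalty is thus at most $q$, which establishes~\eqref{eq:invariant} for round $t$. Its first part implies $\xi$-proportionality.
\end{proof}

\paragraph{Remark.}
The guarantee extends to a non-additive valuation $V_j$ with $V_j([0,1])=1$ whenever $V_j\ge v_j$ for some probability measure $v_j$ with a density: we run the algorithm on $v_j$. This covers every normalized valuation that is a maximum of finitely many measures with densities.

\subsection{Lower Bound}\label{ssec:lower}

We now show that the rate $1/\sqrt\tau$ cannot be improved.

\begin{theorem}[Lower Bound]\label{thm:lower}
For every $\tau\ge1$,
\[
\xi^*(\tau)\ge1+\frac2{1+\sqrt{8\tau+1}}.
\]
Moreover, $\xi^*(1)>2$. Both bounds also apply to algorithms that are told the number $n$ of agents in advance, in the limit $n\to\infty$.
\end{theorem}

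Fix a $\xi$-proportional $\tau$-recall algorithm and a parameter $\lambda>0$. We construct an arrival sequence in which each newcomer puts most of her value on the bundles of the poorest agents. The algorithm has to serve her from at most $\tau$ bundles, and the cost of concentrating the losses in this way will accumulate.

Let $v_1$ be the Lebesgue measure. After round $t$, define the potential
\[
W_t=\sum_{j\le t}v_j(A_j^t)^{-\lambda}.
\]
All values are at most $1$, and proportionality bounds them from below. Hence
\begin{equation}\label{eq:W}
1\le W_t\le t\,(\xi t)^\lambda.
\end{equation}
For $t\ge2$, write $a_j=v_j(A_j^{t-1})>0$ and $w_j=a_j^{-\lambda}$ for $j<t$, and let
\begin{equation}\label{eq:adversary}
v_t(B)=\sum_{j<t}\frac{w_j}{W_{t-1}}\cdot\frac{v_j(B\cap A_j^{t-1})}{a_j}.
\end{equation}
This is a probability measure with a density. It gives the bundle of agent $j$ the value $w_j/W_{t-1}$, is proportional to $v_j$ inside that bundle, and vanishes on unallocated cake. Since the algorithm is deterministic, these definitions produce a fixed arrival sequence.

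Put
\[
b=\sqrt{\frac{2\lambda(\lambda+1)}{\tau}}
\qquad\text{and}\qquad
\mu=\min_{y\ge1}\bigl\{\lambda y+b\,y^{1-\lambda/2}\bigr\}.
\]

\begin{lemma}\label{lem:growth}
For every $t\ge2$, we have $W_t\ge\bigl(1+\frac{\mu}{\xi t}\bigr)W_{t-1}$.
\end{lemma}
\begin{proof}
Write $W=W_{t-1}$. For $j<t$, let $f_j=1-v_j(A_j^t)/a_j$ be the fraction of her value that agent $j$ loses in round $t$. Then $f_j\in[0,1)$, and $f_j>0$ for at most $\tau$ agents. Let
\[
G=\frac1W\sum_{j<t}w_jf_j.
\]
The bundle $A_t^t$ is disjoint from all the sets $A_j^t$ with $j<t$, so~\eqref{eq:adversary} gives $v_t(A_t^t)\le G$. Proportionality for the newcomer then implies that $y:=\xi tG\ge1$.

The binomial series of $(1-f)^{-\lambda}$ has nonnegative coefficients. Keeping its first three terms, we obtain
\[
W_t\ge\sum_{j<t}w_j(1-f_j)^{-\lambda}+G^{-\lambda}
\ge W+\lambda WG+\frac{\lambda(\lambda+1)}2\sum_{j<t}w_jf_j^2+G^{-\lambda}.
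\]
Proportionality in round $t-1$ gives $w_j\le(\xi t)^\lambda$. By the Cauchy--Schwarz inequality over the at most $\tau$ affected agents,
\[
(WG)^2\le\Bigl(\sum_{j:\,f_j>0}w_j\Bigr)\sum_{j<t}w_jf_j^2
\le\tau(\xi t)^\lambda\sum_{j<t}w_jf_j^2.
\]
Substituting this bound and dividing by $W$ yields
\[
\frac{W_t}W\ge1+\lambda G+\frac{\lambda(\lambda+1)}{2\tau}\cdot\frac{WG^2}{(\xi t)^\lambda}+\frac{G^{-\lambda}}W.
\]
By the inequality of arithmetic and geometric means, the last two terms add up to at least $b\,G\,(\xi tG)^{-\lambda/2}$. Since $G=y/(\xi t)$, we conclude that
\[
\frac{W_t}W\ge1+\frac{\lambda y+b\,y^{1-\lambda/2}}{\xi t}\ge1+\frac\mu{\xi t}.
\qedhere
\]
\end{proof}

We now compare this growth rate with the upper bound in~\eqref{eq:W}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\kappa=\mu/\xi$. We use $\ln(1+x)\ge x-x^2/2$ for $x\ge0$, together with $\sum_{t=2}^n1/t\ge\ln n-1$ and $\sum_{t\ge2}1/t^2\le1$. Lemma~\ref{lem:growth} and~\eqref{eq:W} give
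\[
\kappa\ln n-\kappa-\frac{\kappa^2}2\;\le\;\ln W_n\;\le\;(\lambda+1)\ln n+\lambda\ln\xi.
\]
If $\kappa>\lambda+1$, this fails for all $n$ above a threshold that depends only on $\xi$, $\lambda$ and $\tau$. The contradiction does not depend on whether the algorithm knows $n$. Therefore
\begin{equation}\label{eq:lower}
\xi\ge\frac\mu{\lambda+1}\qquad\text{for every }\lambda>0.
\end{equation}

Choose $\lambda$ with $\lambda(\lambda+1)=2\tau$. Then $b=2$ and $\lambda+1=(1+\sqrt{8\tau+1})/2$. For $y\ge1$, the derivative of $\lambda y+2y^{1-\lambda/2}$ is
\[
\lambda+(2-\lambda)\,y^{-\lambda/2}\ge\min\{\lambda,2\}>0.
\]
The minimum is thus attained at $y=1$, and $\mu=\lambda+2$. Now~\eqref{eq:lower} gives $\xi\ge1+1/(\lambda+1)$, which is the first claim.

For $\tau=1$, choose $\lambda=4$ instead. Then $b=\sqrt{40}$ and
\[
\mu=\min_{y\ge1}\Bigl\{4y+\frac{\sqrt{40}}y\Bigr\}\ge4\cdot40^{1/4}>10.
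\]
By~\eqref{eq:lower}, $\xi^*(1)\ge\frac45\cdot40^{1/4}>2$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give the following.

\begin{corollary}
We have $\xi^*(\tau)=1+\Theta(1/\sqrt\tau)$. Equivalently, as $\epsilon\to0$, the number of recalls per arrival needed for $(1+\epsilon)$-proportionality is $\Theta(1/\epsilon^2)$.
\end{corollary}

\subsection{Computation}\label{ssec:computation}

Algorithm~\ref{alg:barrier} relies on Lemma~\ref{lem:piece}, which is an existence statement. We now replace it by a cut-and-choose step in the Robertson--Webb model~\cite{rw}. In this model, an agent can be asked for her value of an interval, or for the endpoint of an interval with a given starting point and a given value.

\begin{theorem}\label{thm:protocol}
For every $\tau\ge1$, there is a $\tau$-recall algorithm that makes $O(\tau^2t)$ Robertson--Webb queries in round $t$ and is $\xi$-proportional for
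\[
\xi=\frac{(1+\sqrt{\tau+2})^2}{\tau}=1+O(1/\sqrt\tau).
\]
\end{theorem}
\begin{proof}
Set $q=\sqrt{\tau+2}$ and $\xi=(q+1)^2/\tau$, and define levels with this $\xi$. We change the last two steps of each phase. Let $K_j=\lceil1/f_j\rceil$, and choose $j$ maximizing $v_t(A_j)/K_j$. Agent $j$ cuts her bundle from left to right into $K_j$ parts of equal value to her, and the newcomer takes the part that she likes best.

Agent $j$ loses a fraction $1/K_j\le f_j$ of her value, so her penalty rises by at most $\beta$. Hence Lemma~\ref{lem:safe} still holds, and so does Lemma~\ref{lem:sum}. Rounding up adds at most $t-1$ to the sum in that lemma, so in phase $r$,
\[
\sum_{j<t}K_j\le S'+r,\qquad\text{where }S'=(t-1)(2+q+\tau)=(t-1)\,q(q+1).
\]
The newcomer gains at least $\max_jv_t(A_j)/K_j$. The proof of Lemma~\ref{lem:newcomer}, with $K_j$ and $S'$ in place of $1/f_j$ and $S$, gives
\[
v_t(A_t)\ge\frac\tau{S'+\tau}\ge\frac\tau{t\,q(q+1)}.
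\]
Her level is therefore at least $1+1/q$. The first agent has level $\xi\ge1+1/q$, because $q(q+1)\ge\tau$. Thus~\eqref{eq:invariant} holds in every round, as before.

Finally, we count the queries. A transferred part is the intersection of a bundle with an interval, so each phase adds at most two cut points to the allocation. In round $t$ the bundles thus consist of $O(\tau t)$ intervals in total. Also $K_j\le S'+\tau=O(\tau t)$. Evaluating all bundles, cutting one of them and evaluating its parts takes $O(\tau t)$ queries per phase, and there are $\tau$ phases.
\end{proof}

\section{Envy-Freeness with a Single Recall: Refined Bounds}\label{sec:envy}

By Lemma~\ref{lem:prop-envy}, the barrier algorithm with one recall is $O(n)$-envy-free after $n$ arrivals. In this section we show that linear envy is unavoidable, and we determine the leading constant.

\begin{theorem}\label{thm:envy}
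There is a nontrivial $1$-recall algorithm whose allocation in every round $n$ is $n$-envy-free. Conversely, for every nontrivial $1$-recall algorithm and every $n\ge2$, there is a sequence of $n$ arrivals after which the allocation is not $\rho$-envy-free for any $\rho<n-1-2\ln n$.
\end{theorem}

A linear upper bound is due to Li, Li and Li~\cite{lll}, and we include a short proof to identify the constant. The new part is the lower bound. Its idea is that the adversary may switch targets: if a newcomer is given too little, she becomes the target of the following arrivals.

\begin{proof}
\textbf{Upper bound.}
Agent $1$ receives the whole cake. For $t\ge2$, agent $t$ takes a $(1/t)$-piece, for herself and its holder, of the bundle that she values most.

Fix an agent $i$. Let $x>0$ be her value for her favorite bundle on arrival, with $x=1$ if $i=1$. She starts with value $x/i$, and loses at most a $1/t$ fraction in each later round $t$. Her value in round $n\ge i$ is therefore at least
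\[
\frac xi\prod_{t=i+1}^n\Bigl(1-\frac1t\Bigr)=\frac xn.
\]
If $i\ge2$, every bundle in round $n$ is contained in a single bundle of round $i-1$, and so is worth at most $x$ to her. The same bound is trivial for $i=1$. Hence the allocation is $n$-envy-free.

\medskip
\noindent\textbf{Lower bound.}
Let $\rho_2=1$. For $t\ge3$, let $\rho_t$ be the positive solution of
\begin{equation}\label{eq:rho}
\rho_t^2=\rho_{t-1}(1+\rho_t).
\end{equation}
We construct a sequence such that, in every round $t\ge2$, there are distinct agents $i,j$ with
\begin{equation}\label{eq:envy}
v_i(A_j^t)\ge\rho_t\,v_i(A_i^t).
\end{equation}

Let $v_1$ and $v_2$ both be the Lebesgue measure. In round $2$, the agent with the weakly smaller bundle satisfies~\eqref{eq:envy}.

Suppose that $i$ and $j$ satisfy~\eqref{eq:envy} in round $t-1$. Define
\[
v_t(B)=\frac{v_i(B\cap A_i^{t-1})}{v_i(A_i^{t-1})}.
\]
The newcomer must receive positive value, so the only recall is from agent $i$. In particular, $A_j^t=A_j^{t-1}$. Let $k=v_t(A_i^t)$, which is also the fraction of her value that agent $i$ keeps. Since the algorithm is nontrivial, $k\in(0,1)$. We have $v_t(A_t^t)\le1-k$, and hence
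\[
\frac{v_t(A_i^t)}{v_t(A_t^t)}\ge\frac k{1-k}
\qquad\text{and}\qquad
\frac{v_i(A_j^t)}{v_i(A_i^t)}\ge\frac{\rho_{t-1}}k.
\]
If $k\ge\rho_t/(1+\rho_t)$, the first ratio is at least $\rho_t$. Otherwise the second ratio exceeds $\rho_{t-1}(1+\rho_t)/\rho_t$, which equals $\rho_t$ by~\eqref{eq:rho}. In both cases~\eqref{eq:envy} holds in round $t$.

It remains to estimate $\rho_n$. Equation~\eqref{eq:rho} can be rewritten as
\[
\rho_t-\rho_{t-1}=1-\frac1{1+\rho_t}.
\]
The sequence is increasing and starts at $1$, so each increment is at least $1/2$, and $\rho_t\ge t/2$. Substituting this bound back gives
\[
\rho_n\ge1+\sum_{t=3}^n\Bigl(1-\frac2{t+2}\Bigr)\ge n-1-2\ln n.
\qedhere
\]
\end{proof}

\section{Conclusion}

We studied the division of a heterogeneous cake among arriving agents when each arrival may disturb only a few others. One recall per arrival suffices for a constant fraction of the proportional share, and $\tau$ recalls give the optimal rate $1+\Theta(1/\sqrt\tau)$. With one recall, the best envy ratio is asymptotically equal to the number of agents. These results remove the two logarithmic gaps left in~\cite{lll}.

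We have not determined the exact proportionality constants. For one recall our bounds give $2<\xi^*(1)\le3+2\sqrt2$, and for large $\tau$ our bounds on $\xi^*(\tau)-1$ differ by a factor that tends to $2\sqrt2$. We also leave open the optimal envy ratio for $\tau\ge2$. Finally, our lower bounds concern deterministic algorithms under which earlier agents never gain cake. It would be interesting to know how much is gained if recalled cake may also be passed to earlier agents.

\begin{thebibliography}{99}

\bibitem{bss}
J.~Batson, D.~A. Spielman, and N.~Srivastava.
Twice-Ramanujan sparsifiers.
\emph{SIAM Journal on Computing}, 41(6), 2012.

\bibitem{ds}
L.~E. Dubins and E.~H. Spanier.
How to cut a cake fairly.
\emph{American Mathematical Monthly}, 68(1), 1961.

\bibitem{fink}
A.~M. Fink.
A note on the fair division problem.
\emph{Mathematics Magazine}, 37(5), 1964.

\bibitem{fpv15}
E.~Friedman, C.-A. Psomas, and S.~Vardi.
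Dynamic fair division with minimal disruptions.
In \emph{EC}, 2015.

\bibitem{fpv17}
E.~Friedman, C.-A. Psomas, and S.~Vardi.
Controlled dynamic fair division.
In \emph{EC}, 2017.

\bibitem{hppz}
J.~He, A.~D. Procaccia, A.~Psomas, and D.~Zeng.
Achieving a fairer future by changing the past.
In \emph{IJCAI}, 2019.

\bibitem{immp}
S.~Im, B.~Moseley, K.~Munagala, and K.~Pruhs.
Dynamic weighted fairness with minimal disruptions.
\emph{Proceedings of the ACM on Measurement and Analysis of Computing Systems}, 4(1), 2020.

\bibitem{kps}
I.~Kash, A.~D. Procaccia, and N.~Shah.
No agent left behind: Dynamic fair division of multiple resources.
\emph{Journal of Artificial Intelligence Research}, 51, 2014.

\bibitem{lll}
B.~Li, W.~Li, and Y.~Li.
Dynamic fair division problem with general valuations.
In \emph{IJCAI}, 2018.

\bibitem{lyapunov}
A.~A. Lyapunov.
Sur les fonctions-vecteurs compl\`etement additives.
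\emph{Izvestiya Akademii Nauk SSSR, Seriya Matematicheskaya}, 4, 1940.

\bibitem{rw}
J.~Robertson and W.~Webb.
\emph{Cake-Cutting Algorithms: Be Fair If You Can}.
A K Peters, 1998.

\bibitem{steinhaus}
H.~Steinhaus.
The problem of fair division.
\emph{Econometrica}, 16, 1948.

\bibitem{walsh}
T.~Walsh.
Online cake cutting.
In \emph{ADT}, 2011.

\end{thebibliography}

\end{document}
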